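\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\diag}{{\rm diag}}
\newcommand{\adj}{{\rm adj}}
\newcommand{\Err}{{\rm Err}}
\newcommand{\qqed}{\hfill$\Box$\medskip}

\begin{document}

\title{Identification and Estimation for Spatio-Temporal Models\\ with an Unknown and Unrestricted Weight Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spatio-temporal autoregressions in which each of $p$ locations has its own coefficients and the spatial weight matrix is entirely unknown. The matrix may be directed, signed and dense. If the errors are uncorrelated across locations, two autocovariance matrices identify the model globally, on every strongly connected network with $p\ge5$ and for almost all coefficients and error variances. For almost every network, about $2p$ zero error covariances suffice, while fewer than $p$ do not. We then construct a generalized Yule-Walker estimator which is computable in polynomial time and root-$n$ consistent for fixed $p$. For diverging $p$, with independent errors, randomly drawn parameters and conditions on instrument relevance and local connectivity, it estimates all the coefficients in the equation of a given location at the minimax rate $\sqrt{\log p/n}$. No sparsity is required beyond the usual bounds on row and column sums.
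\end{abstract}

\section{Introduction}

Spatial autoregressive models and their dynamic panel versions describe the dependence among $p$ locations through a weight matrix $W$ supplied by the user (Cliff and Ord, 1973; Yu et al., 2008). Dou, Parrella and Yao (2016), DPY hereafter, give each location its own three coefficients. With $W$ known and $n$ periods observed, their generalized Yule-Walker estimator is asymptotically normal if $p=o(\sqrt n)$ and consistent if $p=o(n)$. Aquaro et al.\ (2021) develop likelihood methods for such heterogeneous models, again with $W$ known. Yet $W$ is seldom known, and this is a central objection to the whole approach (Manski, 1993; Gibbons and Overman, 2012).

Most remedies replace knowledge of $W$ by knowledge of its shape. Gao et al.\ (2019) and Reuvers and Wijler (2024) use banded coefficient matrices. Rose (2018), Lam and Souza (2020) and Juodis et al.\ (2026) use forms of sparsity. Bhattacharjee and Jensen-Butler (2013) use symmetry, Blume et al.\ (2015) use links known to be absent, and Gupta et al.\ (2026) let the weights be an unknown function of an observed distance. The work closest to ours is de Paula et al.\ (2025), whose identification argument needs neither sparsity nor restrictions on the error covariance. Their main result is for coefficients common to all locations, so that $p^2$ reduced-form coefficients face at most $p^2-p+3$ unknowns. In the model of DPY there are $p^2+p$ unknowns, and the reduced-form coefficients cannot determine them.

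We show that in the model of DPY neither $W$ nor its shape has to be known. The Yule-Walker equation leaves one angle undetermined at each location, and a small number of zero error covariances determines these angles globally. When the errors are uncorrelated across locations, as in Yu et al.\ (2008) and Aquaro et al.\ (2021), this holds for \emph{every} strongly connected $W$ with $p\ge5$ and almost all values of the other parameters. For almost every $W$, it is enough that $10\lceil p/5\rceil$ of the $p(p-1)/2$ error covariances vanish, and at least $p$ must vanish. The argument also yields a polynomial-time estimator. Under the conditions of Section 3.3 it attains the minimax rate $\sqrt{\log p/n}$ with constants free of $p$, so $p$ may be almost exponential in $n$. We are not aware of an earlier global identification result which allows both an unrestricted network and location-specific simultaneous and lagged effects, and uses second moments only.

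Identification through covariance restrictions goes back to Koopmans et al.\ (1950). See also Hausman and Taylor (1983) and, for known graphs, Foygel et al.\ (2012) and Rose (2017). The difficulty here is that the competing network is arbitrary, so the problem is global and has no exclusion restrictions. We use neither non-Gaussianity (Lanne et al., 2017) nor changes of variance over time (Rigobon, 2003).

Section 2 sets out the model and the estimator, Section 3 states the theorems, and Section 4 discusses their scope. The Appendix contains the proofs.

\section{Model and Estimation Method}

\subsection{Models}

The model of DPY for $y_t=(y_{1,t},\ldots,y_{p,t})^T$ is
\begin{equation}\label{model}
y_t=D(\la_0)Wy_t+D(\la_1)y_{t-1}+D(\la_2)Wy_{t-1}+\ve_t,
\end{equation}
where $D(\la_k)=\diag(\la_{k1},\ldots,\la_{kp})$, and $W=(w_{ij})$ has zero diagonal and rows $w_i^T$. Here $W$ is an unknown parameter. Write (\ref{model}) as
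\[
Sy_t=By_{t-1}+\ve_t,\qquad S=I-D(\la_0)W,\qquad B=D(\la_1)+D(\la_2)W .
\]
Let $\Sigma_\ve={\rm Var}(\ve_t)$, with diagonal $v=(v_1,\ldots,v_p)$.

Our target is $(S,B)$. It determines each $\la_{1i}$. If location $i$ has a nonzero spatial effect, it also determines $(\la_{0i},\la_{2i})$ and $w_i$, up to moving a scalar factor from one to the other. Any normalization of the rows of $W$ fixes this factor. It is convenient to write
\[
\la_{0i}=\ell_i\sin\theta_i,\qquad \la_{2i}=\ell_i\cos\theta_i,\qquad \la_{1i}=a_i .
\]
Thus $\ell_i\in\R$ is the strength of the spatial effect. The angle $\theta_i$, defined modulo $\pi$, describes how the effect is divided between the present and the previous period.

\subsection{What the Yule-Walker equation leaves undetermined}

For an angle $z$, let $d_k(z)=\cos z+a_k\sin z$ and
\begin{equation}\label{pencil}
P(z)=S\cos z+B\sin z=\diag\{d_k(z)\}+\diag\{\ell_k\sin(z-\theta_k)\}\,W .
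\end{equation}
A row vector $x$ combines the equations of the model into $xSy_t=xBy_{t-1}+x\ve_t$. Every such combination satisfies the Yule-Walker equation, because its error is uncorrelated with $y_{t-1}$. Up to normalization, it has the form of an equation for location $i$ with angle $z$ exactly when $xP(z)$ is a multiple of $e_i^T$, where $e_i$ is the $i$-th unit vector. This is true of
\begin{equation}\label{curve}
r_i(z)=\big(r_{i1}(z),\ldots,r_{ip}(z)\big)=e_i^T\,\adj\,P(z),
\end{equation}
where $\adj$ denotes the adjugate.

Hence each location has a curve of candidate equations. The true one is at $z=\theta_i$, where $r_i(z)$ is a multiple of $e_i^T$. The covariance between the errors of two candidates is
\begin{equation}\label{F}
F_{jk}(z_j,z_k)=r_j(z_j)\,\Sigma_\ve\,r_k(z_k)^T .
\end{equation}
We suppose that a known family $\cK$ of five-element sets covers $\{1,\ldots,p\}$, and that the true errors within each set are uncorrelated. If $\Sigma_\ve$ is diagonal, $\cK$ consists of all five-element sets. The question is whether the equations $F_{jk}=0$ within these sets have false solutions.

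\subsection{Generalized Yule-Walker estimation with unknown $W$}

We observe $y_{-1},y_0,\ldots,y_n$. Let $\cI$ be a compact interval known to contain the angles; $\cI=[0,\pi]$ imposes no restriction. Let $\mathcal G$ be a grid of $O(\sqrt n)$ points in $\cI$ such that each point of $\cI$ is within $n^{-1/2}$ of the grid.

\medskip\noindent\emph{Step 1.} For each $i$ and $z\in\mathcal G$, solve the linear program
\begin{equation}\label{LP}
Q_i^{(0)}(z)=\min_{a,\beta}\max_{h=1,2}\Big\|\frac1n\sum_{t=1}^n y_{t-h}\big\{y_{i,t}-ay_{i,t-1}-\beta^T(y_t\sin z+y_{t-1}\cos z)\big\}\Big\|_\infty
\end{equation}
subject to $|a|\le1$, $\|\beta\|_1\le1$ and $\beta_i=0$. Let $\wh\ve_{i,t}(z)$ be the expression in braces at a minimizer, and put $\wh F_{jk}(z,z')=n^{-1}\sum_t\wh\ve_{j,t}(z)\wh\ve_{k,t}(z')$.

\medskip\noindent\emph{Step 2.} Writing $z_K=(z_j,\,j\in K)$, compute for $s=1,2$
\begin{equation}\label{prune}
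Q_i^{(s)}(z)=\max_{K\in\cK:\,i\in K}\ \min_{z_K\in\mathcal G^5:\,z_i=z}\ \max_{j\ne k\in K}\ \max\big\{Q_j^{(s-1)}(z_j),\,|\wh F_{jk}(z_j,z_k)|\big\}.
\end{equation}

\noindent\emph{Step 3.} Let $\wh\theta_i$ minimize $Q_i^{(2)}$, and let $(\wh a,\wh\beta)$ be the solution of (\ref{LP}) at $z=\wh\theta_i$. The $i$-th rows of $\wh S$ and $\wh B$ are $(e_i-\wh\beta\sin\wh\theta_i)^T$ and $(\wh ae_i+\wh\beta\cos\wh\theta_i)^T$.

\medskip
The first pass of (\ref{prune}) removes remote false angles, and the second delivers the rate. No penalty has to be tuned. The cost is $O(p\sqrt n)$ linear programs and $O(p^2n^2+|\cK|n^{5/2})$ further operations.

Step 1 follows the Dantzig selector of Cand\`es and Tao (2007), which Han et al.\ (2015) apply to Yule-Walker equations. Step 2 is a form of local consistency checking (Mackworth, 1977).

\section{Theoretical properties}

Let $\Sigma_k={\rm Cov}(y_{t+k},y_t)$, $\la=(\la_0,\la_1,\la_2)$ and $|W|=(|w_{ij}|)$. The graph of $W$ has an edge $j\to k$ when $w_{jk}\ne0$. Let $U_i$ be the set of locations $j\ne i$ which share a member of $\cK$ with $i$, and let $w_{k,U}$ be the restriction of $w_k$ to a set $U$. The estimation error at location $i$ is
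\[
\Err_i=\max\big\{\|e_i^T(\wh S-S)\|_\infty,\ \|e_i^T(\wh B-B)\|_\infty\big\}.
\]
Throughout, $p\ge5$. The first two conditions define the model.
\begin{itemize}
\item[A1.] For all $i$, $w_{ii}=0$, $\|w_i\|_1\le1$ and $|\la_{0i}|+|\la_{1i}|+|\la_{2i}|<1$.
\item[A2.] The process $\ve_t$ is a zero-mean white noise, and $y_t$ is the stationary solution of (\ref{model}). The matrix $\Sigma_\ve$ is positive definite, and its $K\times K$ block is diagonal for each $K\in\cK$.
\end{itemize}
The next two concern the true $W$ only. They are not imposed on its competitors.
\begin{itemize}
\item[A3.] The graph of $W$ is strongly connected.
\item[A4.] For each $i$, $w_{i,U_i}$ is not in the span of $\{w_{k,U_i}:k\notin U_i,\ k\ne i\}$.
\end{itemize}

\noindent{\bf Remark 1}. If $\cK$ contains all five-element sets, the span in A4 is $\{0\}$, so A4 follows from A3. Another case is that of five or more known regions, with errors uncorrelated between regions and arbitrarily correlated within them. Then A4 says that the members of each region have linearly independent vectors of weights on the outside locations.

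\subsection{Identification}

We call a parameter value \emph{globally identified} if every parameter value which satisfies A1 and A2 and gives the same $(\Sigma_0,\Sigma_1)$ has the same $(S,B,\Sigma_\ve)$. ``Almost every'' refers to Lebesgue measure on the values allowed by A1 and A2.

\begin{theorem}\label{t1}
In {\rm(i)} and {\rm(ii)}, fix any off-diagonal part of $\Sigma_\ve$ compatible with A2.
\begin{itemize}
\item[(i)] For every $W$ satisfying A1, A3 and A4, the model is globally identified at almost every $(\la,v)$.
\item[(ii)] For every covering family $\cK$, the model is globally identified at almost every $(W,\la,v)$. In particular, $10\lceil p/5\rceil$ zero covariances suffice.
\item[(iii)] If the zero restrictions in A2 are replaced by any set of fewer than $p$ zero covariances, then $(\Sigma_0,\Sigma_1)$ fails to identify almost every parameter value, even locally.
\end{itemize}
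\end{theorem}

Part (i) covers lattices, undirected trees, directed cycles and inverse-distance weights. It also covers the complete graph with equal weights. For Gaussian errors $(\Sigma_0,\Sigma_1)$ determines the law of the process, so no method can overcome the failure in (iii).

\subsection{Asymptotics for fixed $p$}

\begin{theorem}\label{t2}
Let $p$ be fixed and $\cI=[0,\pi]$. Suppose that the sample autocovariances at lags $0,1,2$ are root-$n$ consistent. Then, in both settings {\rm(i)} and {\rm(ii)} of Theorem \ref{t1}, $\max_i\Err_i=O_p(n^{-1/2})$ at almost every parameter value.
\end{theorem}

The assumption on the sample autocovariances holds under the mixing and moment conditions of DPY.

\subsection{Asymptotics with diverging $p$}

Identification for each $p$ does not prevent the strength of identification from vanishing as $p$ grows. Under the following conditions it does not vanish.
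\begin{itemize}
\item[B1.] The variables $\ve_{i,t}/\sqrt{v_i}$ are independent over $i$ and $t$, with uniformly bounded sub-Gaussian norms. The family $\cK$ contains all five-element sets.
\item[B2.] The column sums of $|W|$ are at most a constant $\omega\ge1$.
\item[B3.] Each $\xi_i=(\ell_i,\theta_i,a_i,v_i)$ lies in a fixed compact connected set $\cB\subset\R\times\cI\times\R\times(0,\infty)$, which has interior points and contains a point with $\ell=0$. Every point of $\cB$ satisfies the coefficient inequality in A1 and
\[
\omega|\ell\sin(z-\theta)|<|\cos z+a\sin z|\qquad\mbox{for all }z\in\cI .
\]
\end{itemize}

\noindent{\bf Remark 2}. Condition B3 makes $P(z)$ uniformly invertible on $\cI$. Since ${\rm Cov}(y_t\sin z+y_{t-1}\cos z,\,y_{t-1})=S^{-1}P(z)\Sigma_0$, it is a condition of instrument relevance. With $\cI=[0,\pi/2]$ it allows $\la_{0i}\la_{2i}\ge0$, $\omega|\la_{0i}|<1$ and $\omega|\la_{2i}|<\la_{1i}$. With $\cI=[-\pi/4,\pi/4]$ it allows $|\la_{0i}|\le|\la_{2i}|$ and $\omega(|\la_{0i}|+|\la_{2i}|)+|\la_{1i}|<1$, with arbitrary signs.
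\medskip

Fix $m\ge5$, $c\in(0,1/2]$ and $M>0$. Let $\mathcal W_i$ be the class of matrices satisfying A1 and B2 for which $i$ belongs to a set of between $5$ and $m$ locations that is strongly connected by edges with $|w_{jk}|\ge c$. This set is unknown, and the rest of the network is arbitrary.

In place of ``almost every'' we now draw the parameters at random, as in the simulations of DPY and in the smoothed analysis of Spielman and Teng (2004). The network remains a worst-case choice.

\begin{theorem}\label{t3}
Let A1, A2 and B1--B3 hold. Let $\xi_1,\ldots,\xi_p$ be independent of each other and of the standardized errors, with densities bounded by $M$. For every $\delta>0$ there is a constant $C$ such that
\[
P\Big(\Err_i>C\sqrt{\frac{\log p}{n}}\Big)\le\delta
\]
for all $n$, $p$, $i$, all $W\in\mathcal W_i$ and all such densities.
\end{theorem}

The bound covers the coefficients on all $p$ locations in the $i$-th equation, and all of them may be nonzero. The rate cannot be improved.

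\begin{theorem}\label{t4}
In the setting of Theorem \ref{t3} with Gaussian errors, there are constants $c_1>0$ and $p_0$ such that, for $p\ge p_0$ and $\log p\le n$, every estimator satisfies
\[
\sup_{W\in\mathcal W_i}P\Big(\Err_i\ge c_1\sqrt{\frac{\log p}{n}}\Big)\ge\frac12 .
\]
This remains true if $\xi_1,\ldots,\xi_p$ are revealed.
\end{theorem}

For networks with positive triangles and weak spatial effects, there is no exceptional set, and all locations can be treated simultaneously.

\begin{theorem}\label{t5}
Let A1, A2 and B1--B3 hold. Suppose that each location belongs to a triple whose six mutual weights are at least $c$. There is an $\bar\ell>0$, depending only on $(c,\omega,\cB,\cI)$, such that
\[
\max_{1\le i\le p}\Err_i=O_p\Big(\sqrt{\frac{\log p}{n}}\Big)
\]
uniformly over all such $W$ and all nonrandom parameters with $\max_i|\ell_i|\le\bar\ell$.
\end{theorem}

\section{Final remark}

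In model (\ref{model}), prior knowledge of about $p^2$ weights can be exchanged for about $2p$ zero covariances. The proof of Theorem \ref{t1} uses only the reduced-form coefficient matrix and error covariance. It therefore remains valid when $y_{t-1}$ is replaced by any $p$-vector of regressors which has a nonsingular covariance matrix and is uncorrelated with $\ve_t$. This gives identification of the linear social interactions model with an unknown network and individual-specific endogenous, contextual and own effects.

Some limits should be noted. Theorems \ref{t1} and \ref{t2} exclude a null set, which may contain special configurations such as equal coefficients. The results for diverging $p$ need independent errors and B3, and we do not know whether B3 can be removed. The constant in Theorem \ref{t3} comes from a compactness argument and is not explicit. We have not studied finite-sample performance.

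\section*{Appendix: Proofs}

The theorems are proved first, using four lemmas placed at the end. Lemmas \ref{l1}--\ref{l3} contain the identification argument, and Lemma \ref{l4} converts it into an error bound. A dot denotes a derivative, $\circ$ is the coordinatewise product, and the value of $C$ may change from line to line.

Put $A=S^{-1}B$, and let $\rho<1$ bound all the sums $|\la_{0i}|+|\la_{1i}|+|\la_{2i}|$. The row sums of $|S^{-1}|$ are at most $1/(1-\rho)$. Those of $|A|$ are at most $\rho$, as is seen from the equation $Sx=Bu$ at the largest coordinate of $x$. We also have
\begin{equation}\label{dom}
|s^TS^{-1}e_i|\ge(1-\rho)/2\qquad\mbox{whenever } s_i=1,\ \ \sum_{k\ne i}|s_k|\le1 .
\end{equation}
Indeed, $x=S^{-1}e_i$ satisfies $|x_k|\le\rho\|x\|_\infty$ for $k\ne i$. Hence $|x_i|=\|x\|_\infty$, and $1=(Sx)_i\le2|x_i|$.

\medskip\noindent{\bf Proof of Theorem \ref{t1}.}
Call an angle $z$ \emph{extendable at $i$} if every $K\in\cK$ containing $i$ admits a vector $z_K$ with $z_i=z$ such that $r_{jj}(z_j)\ne0$ and $F_{jk}(z_j,z_k)=0$ for all $j\ne k\in K$. We first show that, in (i) and (ii), almost every parameter value has three properties.
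\begin{itemize}
\item[(P1)] For all $j$ and $z$, the matrix $P(z)$ without its $j$-th column has rank $p-1$. Its left null space is therefore spanned by $r_j(z)\ne0$.
\item[(P2)] If $z$ is extendable at $i$, then $\sin(z-\theta_i)=0$.
\item[(P3)] For each $K\in\cK$, the Jacobian of $(F_{jk})_{j<k\in K}$ at $\theta_K$ has rank $5$.
\end{itemize}
Almost every $W$ satisfies A3. A nonzero analytic function on a connected domain vanishes only on a null set. So we may assume that all $\ell_i\ne0$, that the quantities in Lemma \ref{l1}(b,c) are nonzero, and that those in Lemma \ref{l1}(a,d) are nonzero functions of the $z$ variables.

If (P1) fails, then $P(z)x=0$ for some $x\ne0$ with $x_j=0$. Since $P(z)=S(I\cos z+A\sin z)$, this $x$ is an eigenvector of $A$. Thus $e_j^TA^hx=0$ for all $h\ge0$, contrary to Lemma \ref{l1}(b).

For (P3), take a triple in $K$, say $\{1,2,3\}$. At the true angles,
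\[
\partial F_{jk}/\partial z_j=r_{kk}(\theta_k)\{\dot r_{jk}(\theta_j)v_k+\mbox{terms free of }v\},
\]
and $r_{kk}(\theta_k)\ne0$ by (P1). The Jacobian determinant of $(F_{12},F_{13},F_{23})$ is a polynomial in $v$. Its coefficient of $v_1v_2v_3$ is a nonzero multiple of the quantity in Lemma \ref{l1}(c). Hence it is nonzero for almost every $v$. Applying this to all triples gives (P3).

For (P2), let $z$ be extendable at $i$ and let $j\in U_i$. By Lemma \ref{l3}, for almost every $v$ the vectors $r_i(z)$ and $r_j(z_j)$ in any extension have disjoint supports. As $r_{jj}(z_j)\ne0$,
\begin{equation}\label{zero}
r_{ij}(z)=0\qquad\mbox{for all }j\in U_i .
\end{equation}
The coordinates of $r_i(z)P(z)$ in $U_i$ vanish. By (\ref{pencil}) and (\ref{zero}), this means that
\begin{equation}\label{span}
\sum_{k\notin U_i}r_{ik}(z)\,\ell_k\sin(z-\theta_k)\,w_{k,U_i}=0 .
\end{equation}
Under A4 the coefficient of $w_{i,U_i}$ must vanish. This proves (P2) in case (i).

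In case (ii), suppose that $\sin(z-\theta_i)\ne0$. Let $P_{-i}(z)$ be $P(z)$ without its $i$-th row and column; it does not involve $w_i$. All coordinates of $r_i(z)P(z)$ except the $i$-th vanish, and $r_{ii}(z)\ne0$. By (\ref{zero}), the $p-1$ free entries of $w_i^T$ therefore form a vector $xP_{-i}(z)$, where $x$ vanishes on $U_i$. Since $|U_i|\ge4$, the pair $(x,z)$ has at most $p-4$ free coordinates. Such $w_i$ form a null set, and (P2) follows by Fubini's theorem.

Now let $(\wt S,\wt B,\wt\Sigma_\ve)$, with angles $z_1,\ldots,z_p$, give the same $(\Sigma_0,\Sigma_1)$. The two structures share $A=\Sigma_1\Sigma_0^{-1}$ and $S^{-1}\Sigma_\ve S^{-T}=\Sigma_0-A\Sigma_0A^T$. With $R=\wt SS^{-1}$, we obtain
\[
\wt B=RB,\qquad \wt\Sigma_\ve=R\Sigma_\ve R^T,\qquad \wt P(z)=RP(z).
\]
The $j$-th row of $\wt P(z_j)$ is a multiple of $e_j^T$. By (P1), the $j$-th row of $R$ is a nonzero multiple of $r_j(z_j)$, and $r_{jj}(z_j)\ne0$ by (\ref{dom}). The zeros of $\wt\Sigma_\ve$ show that each $z_i$ is extendable at $i$. By (P2), $R$ is diagonal. As $S$ and $\wt S$ have unit diagonals, $R=I$. This proves (i) and (ii).

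For (iii), suppose there are $q<p$ restrictions. Near almost every point, the vectors $\ell_iw_i$, the numbers $\theta_i,a_i$ and the free entries of $\Sigma_\ve$ are local coordinates for $(S,B,\Sigma_\ve)$. There are $p^2+p+p(p+1)/2-q$ of them. The map to $(\Sigma_0,\Sigma_1)$ is analytic, and its target has the smaller dimension $p^2+p(p+1)/2$. Its rank is locally constant near almost every point. By the constant rank theorem, the fibre through such a point has positive dimension.
\qqed

For the remaining proofs, put
\[
\eta=n^{-1/2}+\max_{0\le h,h'\le2}\max_{j,k}\Big|\frac1n\sum_{t=1}^ny_{j,t-h}y_{k,t-h'}-E(y_{j,t-h}y_{k,t-h'})\Big|,
\]
where expectations are conditional on the parameters. With the constant $c_0>0$ of Lemma \ref{l4}, let $Z_j^0(\epsilon)=\{z\in\cI:|r_{jj}(z)|\ge c_0\}$. For $s=1,2$, let $Z_i^s(\epsilon)$ be the set of $z$ for which every $K\in\cK$ containing $i$ admits a $z_K$ with
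\[
z_i=z,\qquad z_j\in Z_j^{s-1}(\epsilon),\qquad |F_{jk}(z_j,z_k)|\le\epsilon\qquad(j\ne k\in K).
\]
Define
\[
\Gamma_i=\sup\big\{|\ell_i\sin(z-\theta_i)|/\epsilon:\ \epsilon>0,\ z\in Z_i^2(\epsilon)\big\},
\]
with $\sup\emptyset=0$. Lemma \ref{l4} states that $\Err_i\le C(1+\Gamma_i)\eta$.

\medskip\noindent{\bf Proof of Theorem \ref{t2}.}
We may assume (P1)--(P3) and $\theta_j\in(0,\pi)$ for all $j$. Since $\eta=O_p(n^{-1/2})$, it suffices to prove $\Gamma_i<\infty$.

Otherwise there are $z^\nu\in Z_i^2(\epsilon_\nu)$ with $|z^\nu-\theta_i|/\epsilon_\nu\to\infty$, so that $\epsilon_\nu\to0$. Fix $K\in\cK$ containing $i$, and take the corresponding extensions $z_K^\nu$. Each $z_j^\nu$ lies in $Z_j^1(\epsilon_\nu)$. By compactness, each of its limit points is extendable at $j$. Hence $t^\nu=z_K^\nu-\theta_K\to0$ by (P2). Taylor's formula and (P3) give
\[
\epsilon_\nu\ge\max_{j\ne k\in K}|F_{jk}(z_j^\nu,z_k^\nu)|\ge C^{-1}\|t^\nu\|_\infty-C\|t^\nu\|_\infty^2 .
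\]
Thus $\|t^\nu\|_\infty=O(\epsilon_\nu)$, a contradiction.
\qqed

\noindent{\bf Proof of Theorem \ref{t3}.}
Whenever B1--B3 are assumed, we rescale (\ref{curve}) and let $r_j(z)$ be the $j$-th row of
\begin{equation}\label{neumann}
H(z)=P(z)^{-1}=\sum_{h\ge0}\{\Phi(z)W\}^h\,\diag\{1/d_k(z)\},
\end{equation}
where $\Phi=\diag(\phi_k)$ and $\phi_k(z)=-\ell_k\sin(z-\theta_k)/d_k(z)$. The quantities $F_{jk}$, $Z_i^s$ and $\Gamma_i$ are defined with this scaling. By compactness, $\omega|\phi_k(z)|$ is bounded away from $1$ and $|d_k(z)|$ is bounded away from $0$, on fixed complex neighbourhoods of $\cI$ and $\cB$. There the series converges geometrically in both the row-sum and the column-sum norm, uniformly in $p$.

\medskip\emph{Step 1: the sampling error.} We have $y_{j,t}=\sum_he_j^TA^hS^{-1}\ve_{t-h}$ and $\|e_j^TA^hS^{-1}\|_1\le\rho^h/(1-\rho)$. Hence any $n$ consecutive values of $y_{j,t}$ are the image of the standardized errors under a linear map of operator norm at most $C$. Each sum in the definition of $\eta$ is thus a quadratic form whose matrix $G$ satisfies $\|G\|_2\le C$ and $\|G\|_F^2\le Cn$.

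The Hanson-Wright inequality (Rudelson and Vershynin, 2013) states that a quadratic form in independent centred variables with bounded sub-Gaussian norms deviates from its mean by more than $x$ with probability at most $2\exp\{-C^{-1}\min(x^2/\|G\|_F^2,\,x/\|G\|_2)\}$. It extends to our infinite sums by truncation. A union bound gives
\begin{equation}\label{eta}
\eta=O_p\big(\sqrt{\log p/n}\big)
\end{equation}
uniformly when $\log p\le n$. If $\log p>n$, the theorem is trivial because $\Err_i\le2$. By Lemma \ref{l4}, it remains to show that the random variables $\Gamma_i$ are uniformly tight.

\medskip\emph{Step 2: a limiting network.} Suppose they are not. Then there are a $\delta>0$ and a sequence of networks and densities, indexed by $\nu$, with $P(\Gamma_i^\nu>\nu)\ge\delta$. We pass to a local limit, in the manner of Benjamini and Schramm (2001).

Along a subsequence the strongly connected set in the definition of $\mathcal W_i$ has a constant size. Give its members the first labels, with $i=1$. Add infinitely many isolated locations with independent parameters uniform on $\cB$. At stage $s=1,2,\ldots$, take in turn each $j$ labelled before this stage, and label the $s$ unlabelled locations $k$ with the largest $|w_{jk}^\nu|$. In ties, take original locations first. Every original location is eventually labelled. The number of labels used at each stage does not depend on $\nu$, and the remaining weights in the rows treated at stage $s$ are at most $1/s$ in modulus. Thus $\sup_\nu|w_{jk}^\nu|\to0$ as $k\to\infty$, for each $j$.

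Along a further subsequence, each row of $W^\nu$ converges in supremum norm to the corresponding row of an infinite matrix $W$, which obeys the same bounds on row and column sums. We may also assume that the law of each $\xi_k^\nu$ converges weakly. The limit laws have bounded densities. By Skorokhod's representation, applied independently for each $k$, we may take $\xi_k^\nu\to\xi_k$ almost surely, with independent $\xi_k$. Define $r_j$ and $F_{jk}$ for the limit by (\ref{neumann}) and (\ref{F}).

If row vectors $x^\nu$ have bounded $L_1$ norms and converge to $x$ in supremum norm, then
\[
\|x^\nu W^\nu-xW\|_\infty\le\omega\|x^\nu-x\|_\infty+\sum_k|x_k|\,\|w_k^\nu-w_k\|_\infty\to0 .
\]
Bounded diagonal matrices which converge entrywise have the same property. Applying this to each term of (\ref{neumann}), we get $r_j^\nu(z)\to r_j(z)$ in supremum norm, and hence in $L_2$ norm. Therefore $r_{jj}^\nu\to r_{jj}$ and $F_{jk}^\nu\to F_{jk}$ pointwise. These functions are holomorphic and uniformly bounded near $\cI$. So they converge uniformly for angles in $\cI$, together with their derivatives.

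\medskip\emph{Step 3: identification in the limit.} Let $V$ be the set of locations reachable from $1$ in the graph of $W$. Let $J\subset V$ be the strongly connected component of $1$; it contains $\{1,\ldots,5\}$. For $j\in J$, $r_j(z)$ is supported on $V$.

Let $f$ be one of the following:
\begin{itemize}
\item an entry $r_{jk}$ with $j\in J$ and $k\in V$;
\item the quantity in Lemma \ref{l1}(c), for a triple in $J$;
\item a minor as in Lemma \ref{l1}(d), for a quadruple in $J$.
\end{itemize}
In the first case let $L$ be the vertex set of a path from $j$ to $k$. In the other cases let $L\subset J$ be a finite strongly connected set of at least five locations which contains the triple or quadruple. Setting $\ell_k=0$ for all $k\notin L$ makes the $L\times L$ block of $H$ equal to the inverse of the $L\times L$ block of $P$. By Lemma \ref{l1}, and since $\cB$ has interior points, we can choose the minor and fix the $z$ variables in $\cI$ so that $f(\xi^*)\ne0$ for some $\xi^*\in\cB^{\mathbb N}$.

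By (\ref{neumann}), $f$ is continuous in the product topology. So there is a finite set $L'$ such that $f\ne0$ whenever $\xi_{L'}=\xi^*_{L'}$. For every value of the other coordinates, $f$ is then a nonzero analytic function of $\xi_{L'}$ on a connected neighbourhood of $\cB^{L'}$. By Fubini's theorem, $f\ne0$ almost surely. There are countably many such $f$, so this holds for all of them at once.

The $r_j$ do not depend on $v$. Given the other parameters, the $v_k$ are independent and have densities. As in the proof of Theorem \ref{t1}, (P3) therefore holds almost surely for $K=\{1,\ldots,5\}$, and Lemma \ref{l3} applies to all five-element subsets of $J$.

Suppose that $z$ is extendable at $j\in J$, using only such subsets. Then $r_{jk}(z)=0$ for all $k\in J\setminus\{j\}$. Choose $k\in J$ with $w_{jk}\ne0$. No edge leads from $V\setminus J$ into $J$, so the $k$-th coordinate of $r_j(z)P(z)=e_j^T$ reads
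\[
r_{jj}(z)\,\ell_j\sin(z-\theta_j)\,w_{jk}=0 .
\]
Now $\ell_j\ne0$ almost surely, and $\cI$ is shorter than $\pi$ because $d_j$ has no zero on it. Hence $z=\theta_j$.

\medskip\emph{Step 4: conclusion.} Fix an outcome for which Steps 2 and 3 hold, and suppose that $\Gamma_1^\nu\to\infty$ along a subsequence. We repeat the proof of Theorem \ref{t2} with $K=\{1,\ldots,5\}$. There are $\epsilon_\nu\to0$ and $z_K^\nu$ such that, in the $\nu$-th model,
\[
z_j^\nu\in Z_j^1(\epsilon_\nu),\qquad |F^\nu_{jk}(z_j^\nu,z_k^\nu)|\le\epsilon_\nu,\qquad |z_1^\nu-\theta_1^\nu|/\epsilon_\nu\to\infty .
\]
Any five members of $J$ are original locations for large $\nu$. By Step 2, each limit point of $z_j^\nu$ is therefore extendable at $j$ within $J$. By Step 3, $t^\nu=z_K^\nu-\theta_K^\nu\to0$. The Jacobians at $\theta_K^\nu$ converge to a matrix of rank $5$, and the second derivatives are bounded. Hence $\|t^\nu\|_\infty=O(\epsilon_\nu)$, a contradiction.

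Thus $\limsup_\nu\Gamma_1^\nu<\infty$ almost surely. This contradicts $P(\Gamma_1^\nu>\nu)\ge\delta$.
\qqed

\noindent{\bf Proof of Theorem \ref{t4}.}
Take $i=1$. Let $W^0$ have weights $1/2$ on a directed cycle through $1,\ldots,5$, and zeros elsewhere. For $k=6,\ldots,p$, obtain $W^k\in\mathcal W_1$ by setting $w_{1k}=\tau=c_2\sqrt{\log p/n}$, where $c_2\le1/2$.

Condition on the $\xi_j$ and on the complete paths of locations $6,\ldots,p$, whose law does not depend on $k$. Under $W^0$, the first five series form a Gaussian process whose spectral density matrix is bounded below. Their covariance matrix over the observation period therefore has eigenvalues bounded below. Under $W^k$ this process is shifted by a sequence $\mu_t$ with $E(\|\mu_t\|_2^2\mid\xi)\le C\tau^2$. Hence, given $\xi$, the Kullback-Leibler divergence of the $k$-th law from that under $W^0$ is at most $Cn\tau^2$.

By Fano's inequality, every test of $k$ has average error probability at least $1-(Cn\tau^2+\log2)/\log(p-5)$. This exceeds $3/4$ for small $c_2$ and large $p_0$. The first rows of $(S,B)$ under two of these hypotheses differ by at least $\tau|\ell_1|/\sqrt2$ in supremum norm. Finally, the density bound gives $P(|\ell_1|\ge c_3)\ge3/4$ for some $c_3>0$. The theorem follows with $c_1=c_2c_3/3$.
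\qqed

\noindent{\bf Proof of Theorem \ref{t5}.}
By (\ref{neumann}), $r_j(z)=e_j^T/d_j(z)+\phi_j(z)w_j^TH(z)$. The vector $w_j^TH(z)$ has bounded $L_1$ norm, and its $k$-th entry is $w_{jk}/d_k(z)+O(\bar\ell)$. Consequently, for $j\ne k$,
\[
F_{jk}(z_j,z_k)=\alpha_{jk}\phi_j(z_j)+\alpha_{kj}\phi_k(z_k),\qquad
\alpha_{jk}=\frac{w_{jk}v_k}{d_k(z_j)d_k(z_k)}+O(\bar\ell).
\]
Each $d_k$ has constant sign on $\cI$. For small $\bar\ell$, the six coefficients $\alpha_{jk}$ of a positive triangle $\{1,2,3\}$ are thus bounded above and below by positive constants. The three equations for $(\phi_1,\phi_2,\phi_3)$ have determinant $-(\alpha_{12}\alpha_{23}\alpha_{31}+\alpha_{13}\alpha_{32}\alpha_{21})$, which is bounded away from zero. Hence $\max|F_{jk}|\le\epsilon$ implies $\max|\phi_j(z_j)|\le C\epsilon$. This gives $\max_i\Gamma_i\le C$. Lemma \ref{l4} and (\ref{eta}) complete the proof.
\qqed

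\begin{lemma}\label{l1}
Let $W$ be a $q\times q$ matrix with zero diagonal and a strongly connected graph, where $q\ge5$. Let $r_j(z)$ be the rows of $\adj\,P(z)$, or of $P(z)^{-1}$. Under any labelling of the locations, none of the following vanishes identically in $(\ell,\theta,a)$ and the $z$ variables:
\begin{itemize}
\item[(a)] each entry $r_{jk}(z)$;
\item[(b)] $\det\big(e_j,A^Te_j,\ldots,(A^T)^{q-1}e_j\big)$;
\item[(c)] $\dot r_{12}(\theta_1)\dot r_{23}(\theta_2)\dot r_{31}(\theta_3)+\dot r_{13}(\theta_1)\dot r_{21}(\theta_2)\dot r_{32}(\theta_3)$;
\item[(d)] a suitable $5\times5$ minor of the matrix with the six rows $r_j(z_j)\circ r_k(z_k)$, $1\le j<k\le4$.
\end{itemize}
Part {\rm(a)} holds for any $q$ and any graph containing a path from $j$ to $k$.
\end{lemma}

\noindent{\bf Proof.}
The two scalings are equivalent; for (c), note that $r_{jk}(\theta_j)=0$ when $j\ne k$. With adjugates, (a), (c) and (d) are analytic on the whole real parameter space, and (b) is a ratio of such functions. We may therefore use parameter values outside A1.

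(a) Expand $H=P^{-1}$ in powers of $\ell=(\ell_1,\ldots,\ell_q)$ by (\ref{neumann}). The term of lowest degree in $H_{jj}$ is $1/d_j$. For $j\ne k$, that in $H_{jk}$ is
\begin{equation}\label{lead}
\frac{\phi_j(z)\,\pi_{jk}(z)}{d_k(z)},\qquad
\pi_{jk}(z)=\sum_{\gamma}\ \prod_{(l,l')\in\gamma}w_{ll'}\prod_{l\ {\rm interior\ to}\ \gamma}\phi_l(z),
\end{equation}
where $\gamma$ runs over the shortest paths from $j$ to $k$. A shortest path is determined by its vertex set. Distinct paths thus give distinct monomials in $\ell$, and there is no cancellation. This proves (a), also under the constraint $\theta=0$.

(b) Take $\theta=0$, so that $A=\diag(a)+\diag(\ell)W$, with distinct $a_k$ and small $\ell$. Then $A$ has distinct eigenvalues $\mu_k$ near $a_k$. The eigenvector for $\mu_k$ with $x_k=1$ satisfies $x_j=\ell_j(\mu_k-a_j)^{-1}w_j^Tx$ for $j\ne k$. The lowest-degree term of $x_j$ is again a sum of distinct monomials over shortest paths. So $\ell$ can be chosen such that no eigenvector has a zero entry. The matrix with rows $e_j^TA^h$, $0\le h<q$, multiplied by the eigenvector matrix, is then a Vandermonde matrix with nonzero column factors. It is therefore nonsingular.

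(c) By symmetry, assume that the distance from $1$ to $2$ is at least that from $1$ to $3$. By (\ref{lead}), the lowest-degree terms of the two products are, up to a common factor,
\[
\frac{\pi_{12}(\theta_1)\pi_{23}(\theta_2)\pi_{31}(\theta_3)}{d_2(\theta_1)d_3(\theta_2)d_1(\theta_3)}
\qquad\mbox{and}\qquad
\frac{\pi_{13}(\theta_1)\pi_{21}(\theta_2)\pi_{32}(\theta_3)}{d_3(\theta_1)d_1(\theta_2)d_2(\theta_3)} .
\]
Regard them as functions of $a_2$, with the other variables generic. In the first numerator only $\pi_{31}(\theta_3)$ can involve $a_2$, and it is free of $\theta_1$. So the first term has a pole at $a_2=-\cot\theta_1$. The second numerator is free of $a_2$, since no shortest path from $1$ to $3$ visits $2$. So the second term has no such pole, and the two cannot cancel.

(d) We choose the parameters so that all four curves pass through one point. Take $\theta=0$ and use the variable $\zeta=-\cot z$. Up to scalar factors, $r_j$ is then the $j$-th row of $\adj(A-\zeta I)$. The functions
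\begin{equation}\label{list}
r_{1l},\qquad r_{l1},\qquad \sum_lr_{1l}r_{l1},\qquad \dot r_{1l}r_{1l'}-r_{1l}\dot r_{1l'}\quad(l\ne l')
\end{equation}
are polynomials which do not involve $a_1$. None is identically zero. For the first two this follows from (a), and the third equals $r_{11}^2$ at $\ell=0$. For the last, let $l$ be at least as far from $1$ as $l'$ is. By (\ref{lead}), the ratio of the lowest-degree terms of $H_{1l}$ and $H_{1l'}$ is $g(\zeta)/(a_l-\zeta)$, where $g\not\equiv0$ is free of $a_l$. This cannot be constant in $\zeta$ for two different values of $a_l$.

Choose $\ell$, $a_2,\ldots,a_q$ and $\zeta=\mu$ so that everything in (\ref{list}) is nonzero. The determinant $\Delta(\zeta)=\det(A-\zeta I)$ is affine in $a_1$ with slope $r_{11}(\zeta)$, so we can choose $a_1$ to make $\Delta(\mu)=0$. Then $\adj(A-\mu I)$ has rank one. That is, $r_j(\mu)=x_ju$, where $u=r_1(\mu)$ has no zero entry and $x_j=r_{j1}(\mu)/r_{11}(\mu)\ne0$. Moreover $\dot\Delta(\mu)=-\sum_lx_lu_l\ne0$.

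Put $g_j=\dot r_j(\mu)/x_j$. Differentiating $r_j(\zeta)(A-\zeta I)=\Delta(\zeta)e_j^T$ gives
\[
g_j(A-\mu I)=u+\dot\Delta(\mu)e_j^T/x_j .
\]
Suppose that $b_0u+\sum_{j\le4}b_jg_j=0$, and multiply by $A-\mu I$. The fifth coordinate gives $\sum_{j=1}^4b_j=0$. The first four then give $b_1=\cdots=b_4=0$. Hence $u,g_1,\ldots,g_4$ are linearly independent.

Now divide $r_j(\mu+t)$ coordinatewise by $x_ju$. This does not change the rank of the six products. The resulting curves satisfy the assumptions of Lemma \ref{l2}, because the numbers $\dot r_{1l}(\mu)/r_{1l}(\mu)$ are distinct by (\ref{list}). That lemma gives (d).
\qqed

\begin{lemma}\label{l2}
Let $f_j(t)={\bf 1}+th_j+O(t^2)$, $j=1,\ldots,4$, be curves in $\R^q$, where ${\bf 1}=(1,\ldots,1)$. Suppose that ${\bf 1},h_1,\ldots,h_4$ are linearly independent and that the entries of $h_1$ are distinct. Then, for some $t_1,\ldots,t_4$, the six vectors $f_j(t_j)\circ f_k(t_k)$, $j<k$, have rank at least $5$.
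\end{lemma}

\noindent{\bf Proof.}
Suppose that the rank is always at most $4$. Take $t_j=\epsilon b_j$ with all $b_j\ne0$, and put $x_j=b_jh_j$. For any ordering $(i,j,k,l)$ of the four indices, the span of the products contains the left sides of
\begin{gather*}
f_i\circ f_j\to{\bf 1},\qquad \epsilon^{-1}f_k\circ(f_i-f_j)\to x_i-x_j,\\
\epsilon^{-2}(f_i-f_j)\circ(f_k-f_l)\to(x_i-x_j)\circ(x_k-x_l),
\end{gather*}
where the limits are as $\epsilon\to0$. Rank cannot increase in a limit. The limits of the first two kinds already span the four-dimensional space
\[
E_b=\Big\{\gamma^0{\bf 1}+\sum_{s=1}^4\gamma^sh_s:\ \sum_{s=1}^4\gamma^s/b_s=0\Big\}.
\]
Therefore
\begin{equation}\label{tetrad}
b_ib_k\,h_i\circ h_k-b_ib_l\,h_i\circ h_l-b_jb_k\,h_j\circ h_k+b_jb_l\,h_j\circ h_l\in E_b .
\end{equation}
As $b$ is arbitrary, every $h_j\circ h_k$ with $j\ne k$ lies in the span of ${\bf 1},h_1,\ldots,h_4$. Write $h_j\circ h_k=\gamma_{jk}^0{\bf 1}+\sum_s\gamma_{jk}^sh_s$. Then (\ref{tetrad}) becomes
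\[
\sum_{s=1}^4b_s^{-1}\big(b_ib_k\gamma_{ik}^s-b_ib_l\gamma_{il}^s-b_jb_k\gamma_{jk}^s+b_jb_l\gamma_{jl}^s\big)=0
\]
for all $b$ with nonzero entries. The coefficient of $b_ib_k/b_s$ gives $\gamma_{ik}^s=0$ for $s\in\{j,l\}$. The coefficient of $b_i$ gives $\gamma_{ik}^k=\gamma_{il}^l$; call this common value $\kappa_i$. Hence
\[
(h_i-\kappa_i{\bf 1})\circ(h_k-\kappa_k{\bf 1})\ \mbox{ is a multiple of }{\bf 1}\qquad(i\ne k).
\]
So multiplication by $h_1-\kappa_1{\bf 1}$ maps the three-dimensional span of $h_k-\kappa_k{\bf 1}$, $k=2,3,4$, into a line. Its kernel has dimension at least two. But $h_1-\kappa_1{\bf 1}$ has at most one zero entry, a contradiction.
\qqed

\begin{lemma}\label{l3}
Let $V$ be finite or countable, and let $r_1,\ldots,r_5$ be real analytic maps from an open interval into the absolutely summable sequences on $V$. Suppose that no coordinate $r_{jl}$ vanishes identically, and that each quadruple of maps has a minor as in Lemma \ref{l1}{\rm(d)} which does not vanish identically.

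Let $\Sigma_\ve=\Psi+\diag(v)$ be bounded and positive definite, where $\Psi$ is fixed. Let the $v_l$ be independent with densities or, for finite $V$, give $v$ Lebesgue measure. Then the following holds for almost every $v$. Whenever $r_1(z_1),\ldots,r_5(z_5)$ are nonzero and $F_{jk}(z_j,z_k)=0$ for all $j\ne k$, these five vectors have pairwise disjoint supports.
\end{lemma}

\noindent{\bf Proof.}
The equation $F_{jk}=0$ is affine in $v$, with coefficient vector $r_j(z_j)\circ r_k(z_k)$. We use the following fact three times.

\medskip
$(*)$ Let $\mathcal M$ be a $d$-dimensional smooth manifold of angle vectors, not depending on $v$. For almost every $v$, no point of $\mathcal M$ solves $d+1$ of the equations with linearly independent coefficient vectors.
\medskip

To see this, fix $d+1$ equations and a set $L$ of $d+1$ coordinates, and condition on the other variances. On the open part of $\mathcal M$ where the corresponding minor is nonzero, the equations determine $v_L$ as a smooth function of the angles. The image of this function is null in $\R^{d+1}$. There are only countably many choices of equations and of $L$.

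Let $\Delta_j$ be the nonzero minor for the quadruple which omits $j$; it does not depend on $z_j$. Apply $(*)$ with $d=4$ to the angles of this quadruple. For almost every $v$, every solution then lies in
\[
\mathcal Z=\{z:\Delta_1=\cdots=\Delta_5=0\}.
\]
A real analytic set is a countable union of analytic submanifolds; see Bierstone and Milman (1988, Section 2). None of those forming $\mathcal Z$ has dimension $4$ or $5$. Indeed, the projection of such a manifold along some coordinate $z_j$ would contain an open set, on which $\Delta_j$ would vanish. Applying $(*)$ to each submanifold, we find that for almost every $v$ the ten coefficient vectors have rank at most $3$ at every solution.

At a solution, the vectors $r_k(z_k)$ are nonzero and orthogonal with respect to $\Sigma_\ve$, hence linearly independent. If some $r_j(z_j)$ had no zero coordinate, the four vectors $r_j(z_j)\circ r_k(z_k)$, $k\ne j$, would also be linearly independent. This has just been excluded.

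So each $z_j$ is a zero of some $r_{jl}$. The solution therefore lies in a countable set which does not depend on $v$. A last application of $(*)$, with $d=0$, shows that $r_j(z_j)\circ r_k(z_k)=0$ for all $j\ne k$.
\qqed

\begin{lemma}\label{l4}
Let A1 and A2 hold. Suppose either that $p$ is fixed and {\rm(P1)} holds, or that B1--B3 hold. Then there are constants $c_0,C>0$ such that $\Err_i\le C(1+\Gamma_i)\eta$ for all $i$. Under B1--B3 the constants depend only on $(\omega,\cB,\cI)$.
\end{lemma}

\noindent{\bf Proof.}
Since $\Err_i\le2$, we may assume that $\eta$ is small. Remainder terms for vectors are in supremum norm.

Let $z_j^*$ be the grid point nearest to $\theta_j$. The pair $(a_j,\ell_jw_j)$ is feasible in (\ref{LP}), so $Q_j^{(0)}(z_j^*)=O(\eta)$.

Now take any grid point $z$ with $Q_j^{(0)}(z)=O(\eta)$, and let $(a,\beta)$ be the minimizer in (\ref{LP}). Define the row vectors
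\[
s=(e_j-\beta\sin z)^T,\qquad b=(ae_j+\beta\cos z)^T,\qquad x=sS^{-1},\qquad g=xB-b .
\]
All have bounded $L_1$ norms, and $\wh\ve_{j,t}(z)=sy_t-by_{t-1}=x\ve_t+gy_{t-1}$. Replacing the sample moments of $y_t$ by population moments, with $(s,b)$ held fixed, changes (\ref{LP}) by $O(\eta)$. Hence $g\Sigma_0=O(\eta)$ and $g\Sigma_1=O(\eta)$. Since
\[
\Sigma_0S^T-\Sigma_1B^T={\rm Cov}(y_t,\ve_t)=S^{-1}\Sigma_\ve,
\]
we get $gS^{-1}\Sigma_\ve=O(\eta)$. The column sums of $|\Sigma_\ve^{-1}S|$ are bounded, so $g=O(\eta)$. This is the purpose of the second lag in (\ref{LP}): no bound on $\Sigma_0^{-1}$ is needed.

Next,
\[
xP(z)=(\cos z+a\sin z)e_j^T+g\sin z .
\]
It follows that
\begin{equation}\label{approx}
x=\kappa\,r_j(z)+O(\eta),\qquad|\kappa|\le C .
\end{equation}
For fixed $p$ this is a consequence of (P1) and the compactness of $\cI$. Under B1--B3 it is a consequence of the bounded column sums of $|H(z)|$. By (\ref{dom}), $|x_j|\ge(1-\rho)/2$. For small $\eta$ we thus have $|\kappa|\ge C^{-1}$ and $|r_{jj}(z)|\ge c_0$, for a constant $c_0>0$.

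Take a second such candidate, at location $k$, and mark it by primes. Then
\begin{equation}\label{Fhat}
\wh F_{jk}(z,z')=x\Sigma_\ve x'^T+g\Sigma_0g'^T+O(\eta)=\kappa\kappa'F_{jk}(z,z')+O(\eta),
\end{equation}
because each remainder in supremum norm multiplies a vector of bounded $L_1$ norm.

Within a member of $\cK$, $F_{jk}$ is Lipschitz and vanishes at $(\theta_j,\theta_k)$. So $\wh F_{jk}(z_j^*,z_k^*)=O(\eta)$, and therefore $Q_i^{(2)}(\wh\theta_i)\le Q_i^{(2)}(z_i^*)=O(\eta)$. Note that $Q_j^{(2)}\ge Q_j^{(1)}\ge Q_j^{(0)}$. Unwinding (\ref{prune}) twice and using (\ref{Fhat}), we obtain $\wh\theta_i\in Z_i^2(C\eta)$. Thus
\[
|\ell_i\sin(\wh\theta_i-\theta_i)|\le C\Gamma_i\eta .
\]

For $k\ne i$, $r_{ik}(z)$ is $\ell_i\sin(z-\theta_i)$ times a bounded function, under either scaling. Put $\eta'=(1+\Gamma_i)\eta$. By (\ref{approx}), the selected candidate has $x=x_ie_i^T+O(\eta')$. Hence $s=xS=x_ie_i^TS+O(\eta')$, and the $i$-th coordinate gives $x_i=1+O(\eta')$. Therefore $s=e_i^TS+O(\eta')$ and $b=xB-g=e_i^TB+O(\eta')$.
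\qqed

\section*{References}
\begin{description}\small
\item Aquaro, M., Bailey, N. and Pesaran, M.H. (2021). Estimation and inference for spatial models with heterogeneous coefficients: an application to US house prices. \emph{J. Appl. Econometrics} 36.
\item Benjamini, I. and Schramm, O. (2001). Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6.
\item Bhattacharjee, A. and Jensen-Butler, C. (2013). Estimation of the spatial weights matrix under structural constraints. \emph{Reg. Sci. Urban Econ.} 43.
\item Bierstone, E. and Milman, P.D. (1988). Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67.
\item Blume, L.E., Brock, W.A., Durlauf, S.N. and Jayaraman, R. (2015). Linear social interactions models. \emph{J. Polit. Econ.} 123.
\item Cand\`es, E. and Tao, T. (2007). The Dantzig selector. \emph{Ann. Statist.} 35.
\item Cliff, A.D. and Ord, J.K. (1973). \emph{Spatial Autocorrelation}. Pion.
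\item de Paula, \'A., Rasul, I. and Souza, P.C.L. (2025). Identifying network ties from panel data: theory and an application to tax competition. \emph{Rev. Econ. Stud.} 92. arXiv:1910.07452.
\item Dou, B., Parrella, M.L. and Yao, Q. (2016). Generalized Yule-Walker estimation for spatio-temporal models with unknown diagonal coefficients. \emph{J. Econometrics} 194.
\item Foygel, R., Draisma, J. and Drton, M. (2012). Half-trek criterion for generic identifiability of linear structural equation models. \emph{Ann. Statist.} 40.
\item Gao, Z., Ma, Y., Wang, H. and Yao, Q. (2019). Banded spatio-temporal autoregressions. \emph{J. Econometrics} 208.
\item Gibbons, S. and Overman, H.G. (2012). Mostly pointless spatial econometrics? \emph{J. Regional Sci.} 52.
\item Gupta, A., Qu, X. and Zhang, J. (2026). Semi-nonparametric estimation of spatial dynamic panel data models with nonparametric spatial weights. arXiv:2606.24266.
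\item Han, F., Lu, H. and Liu, H. (2015). A direct estimation of high dimensional stationary vector autoregressions. \emph{J. Mach. Learn. Res.} 16.
\item Hausman, J.A. and Taylor, W.E. (1983). Identification in linear simultaneous equations models with covariance restrictions. \emph{Econometrica} 51.
\item Juodis, A., Kapetanios, G. and Sarafidis, V. (2026). Estimation and inference for latent dual networks using high-dimensional IV screening. arXiv:2607.13862.
\item Koopmans, T.C., Rubin, H. and Leipnik, R.B. (1950). Measuring the equation systems of dynamic economics. In \emph{Statistical Inference in Dynamic Economic Models}. Wiley.
\item Lam, C. and Souza, P.C.L. (2020). Estimation and selection of spatial weight matrix in a spatial lag model. \emph{J. Bus. Econ. Statist.} 38.
\item Lanne, M., Meitz, M. and Saikkonen, P. (2017). Identification and estimation of non-Gaussian structural vector autoregressions. \emph{J. Econometrics} 196.
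\item Mackworth, A.K. (1977). Consistency in networks of relations. \emph{Artificial Intelligence} 8.
\item Manski, C.F. (1993). Identification of endogenous social effects: the reflection problem. \emph{Rev. Econ. Stud.} 60.
\item Reuvers, H. and Wijler, E. (2024). Sparse generalized Yule-Walker estimation for large spatio-temporal autoregressions with an application to NO$_2$ satellite data. \emph{J. Econometrics} 239.
\item Rigobon, R. (2003). Identification through heteroskedasticity. \emph{Rev. Econ. Statist.} 85.
\item Rose, C. (2017). Identification of peer effects through social networks using variance restrictions. \emph{Econometrics J.} 20.
\item Rose, C. (2018). Identification of spillover effects using panel data. Working paper, University of Queensland.
\item Rudelson, M. and Vershynin, R. (2013). Hanson-Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18.
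\item Spielman, D.A. and Teng, S.-H. (2004). Smoothed analysis of algorithms. \emph{J. ACM} 51.
\item Yu, J., de Jong, R. and Lee, L.-F. (2008). Quasi-maximum likelihood estimators for spatial dynamic panel data with fixed effects when both $n$ and $T$ are large. \emph{J. Econometrics} 146.
\end{description}

\end{document}
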